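\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\beta_{\rm cr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Critical Behavior of Continuous Homopolymers\\ via the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koralov and Pajor-Gyulai showed that a three-dimensional Brownian
polymer in an attractive, compactly supported potential converges,
in the critical window and under diffusive scaling, to a polymer
with a zero-range potential. We give a short elementary proof of
this theorem, including tightness. The fundamental solution is
expressed exactly through the length of a random broken line, and
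its asymptotics follows from the weak law of large numbers for this
length. No resolvent estimates are needed.
\end{abstract}

\section{Introduction}

Fix a potential $v\in C_0^\infty(\R^3)$ with $v\geq0$ and
$v\not\equiv0$. Write $\mathrm{P}^x$ and $\mathrm{E}^x$ for the law
and the expectation of a Brownian motion $\omega$ started at
$x\in\R^3$. The homopolymer of length $T$ at inverse temperature
$\beta\geq0$ is the probability measure on $C([0,T],\R^3)$ given by
\[
d\mathrm{P}_{\beta,T}=\frac{e^{\beta\int_0^Tv(\omega(s))ds}}{Z_{\beta,T}(0)}\,d\mathrm{P}^0,
\qquad
Z_{\beta,t}(x)=\mathrm{E}^xe^{\beta\int_0^tv(\omega(s))ds}.
\]
Let $p_\beta(t,x,y)$ be the fundamental solution of
$\partial_tu=H_\beta u$, where $H_\beta=\frac12\Delta+\beta v$. By
the Feynman-Kac formula, $Z_{\beta,t}(x)=\int p_\beta(t,x,y)dy$, and
for $0<t_1<\dots<t_k=T$ the density of
$(\omega(t_1),\dots,\omega(t_k))$ under $\mathrm{P}_{\beta,T}$ is
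\begin{equation}\label{fdd}
\frac{p_\beta(t_1,0,x_1)}{Z_{\beta,T}(0)}\prod_{i=2}^kp_\beta(t_i-t_{i-1},x_{i-1},x_i).
\end{equation}

The model has a phase transition at
$\bc=\sup\{\beta:\sup\sigma(H_\beta)=0\}>0$, where $\sigma$ denotes
the spectrum in $L^2(\R^3)$. Let $f_{T^{-1}}\mathrm{P}_{\beta,T}$ be
the law of the rescaled path $\omega(Tt)/\sqrt T$, $0\leq t\leq1$.
Cranston, Koralov, Molchanov and Vainberg \cite{CKMV09} proved that,
as $T\to\infty$, this law tends to the Wiener measure if $\beta<\bc$
and to the law of a non-Gaussian Markov process if $\beta=\bc$. For
$\beta>\bc$ the polymer is localized. Koralov and Pajor-Gyulai
\cite{KP} found the limits throughout the window in which
$\beta-\bc$ is of order $T^{-1/2}$. Their theorem is the subject of
this paper.

The limits are the zero-range polymer measures $\mathrm{Q}_\gamma$,
$\gamma\in\R$, of \cite{CKMV10}. For $x,y\neq0$, put
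\begin{equation}\label{pbar}
\overline p_\gamma(t,x,y)=p_0(t,x,y)+\frac1{4\pi^2i}\int_{\Gamma(a)}
\frac{e^{\lambda t-\sqrt{2\lambda}(|x|+|y|)}}{(\sqrt{2\lambda}-\gamma)|x||y|}\,d\lambda,
\end{equation}
where $p_0$ is the Gaussian kernel and $\Gamma(a)$ is the line
${\rm Re}\,\lambda=a>\gamma^2/2$. Let
$\overline Z_{\gamma,t}(x)=\int\overline p_\gamma(t,x,y)dy$. Then
$\mathrm{Q}_\gamma$ is the probability measure on $C([0,1],\R^3)$
under which $\omega(0)=0$ and, for $0<t_1<\dots<t_k=1$, the vector
$(\omega(t_1),\dots,\omega(t_k))$ has density
\begin{equation}\label{fddQ}
\left(\lim_{x\to0}\frac{\overline p_\gamma(t_1,x,x_1)}{\overline Z_{\gamma,1}(x)}\right)
\prod_{i=2}^k\overline p_\gamma(t_i-t_{i-1},x_{i-1},x_i).
\end{equation}
Equivalently, $\mathrm{Q}_\gamma$ is the limit as $x\to0$ of the
zero-range polymer measures started at $x$; see Section~2 of
\cite{CKMV10}.

The proof in \cite{KP} rests on the spectral analysis of
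\cite{CKMV09}, which provides an expansion of the resolvent near
zero energy. It continues with estimates of contour integrals in
several regimes, and refers back to \cite{CKMV09} for tightness. The
later study \cite{KMV} of the near-critical radius also goes through
the resolvent. So does Theorem~2.3 of \cite{CKMV10}, which treats
starting points $x\neq0$ using the resolvent convergence from
\cite{AGHH}.

Our proof expands the Feynman-Kac exponential in a series of positive
terms and reads each term as an expectation over a Markov chain. In
dimension three the time variables can be integrated out exactly.
What remains depends on the length of the broken line traced by the
chain. Its links, apart from the first, are bounded, so the weak law
of large numbers and dominated convergence give the limit. One lemma
handles the fundamental solution and the partition function for all
starting points, the origin included. It also supplies the only
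bound needed for tightness.

Several ingredients have appeared before. The closest work is that
of Nakashima \cite{N}. For one explicit radial potential and $x\neq0$,
he uses the zero-energy solution to turn the same series into a
time-space Markov chain, and studies the limit of its renewal times
in order to describe the paths of the zero-range polymer. Our chain
is the spatial component of his, written for a general $v$. Renewal
and Markov renewal representations are also standard for discrete
pinning models, see \cite{CD,S}. The fact that the three-dimensional
Born series depends on the spectral parameter only through the length
of a broken line was used for dispersive estimates by Rodnianski and
Schlag \cite{RS}. Formula \eqref{preal} below is a form of the
formula of Albeverio, Brze\'zniak and Dabrowski \cite{ABD}. What we
add is the combination of the chain with the exact time integration,
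which replaces heavy-tailed renewal times by bounded lengths.

\section{The main result}

The constant in the theorem is expressed through the ground state
$\psi$ of $H_{\bc}$. This is the positive solution, unique up to a
factor, of
\begin{equation}\label{ground}
\tfrac12\Delta\psi+\bc v\psi=0,\qquad
\psi=\mathcal O(|x|^{-1}),\quad\partial_r\psi=\mathcal O(|x|^{-2})
\quad{\rm as}~|x|\to\infty
\end{equation}
(see \cite{CKMV09}, Lemmas 5.4 and 5.5). From the papers mentioned
above we take only the existence of $\psi$ and the definition of
$\mathrm{Q}_\gamma$, both of which are needed to state the result.

\begin{theorem}[Koralov and Pajor-Gyulai]\label{main}
Suppose that $(\beta(T)-\bc)\sqrt T\to\chi\in\R$ as $T\to\infty$. Then
\[
f_{T^{-1}}\mathrm{P}_{\beta(T),T}\Rightarrow\mathrm{Q}_\gamma
\quad{\rm on}~C([0,1],\R^3),
\]
where
\[
\gamma=c\chi,\qquad
c=\frac{2\pi\int v\psi^2dx}{\bc^2\left(\int v\psi\,dx\right)^2}.
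\]
\end{theorem}

In \cite{KP} the same constant is written as
$c=\sqrt2/(\bc^2\gamma_1)$, with
$\gamma_1=(\int v\psi)^2/(\sqrt2\pi\int v\psi^2)$.

We will deduce the theorem from three properties of the rescaled
fundamental solution and partition function,
\[
p^T(t,x,y)=T^{3/2}p_{\beta(T)}(Tt,\sqrt Tx,\sqrt Ty),\qquad
Z^T_t(x)=Z_{\beta(T),Tt}(\sqrt Tx).
\]

\begin{proposition}\label{prop}
Under the assumption of Theorem \ref{main}, let $t>0$ and $y\neq0$. Then
\begin{enumerate}
\item[a)] $\displaystyle\lim_{T\to\infty}p^T(t,x,y)=\overline p_\gamma(t,x,y)$ for every $x\neq0$;
\item[b)] $\displaystyle\lim_{T\to\infty}\frac{p^T(t,0,y)}{Z^T_1(0)}
=\lim_{x\to0}\frac{\overline p_\gamma(t,x,y)}{\overline Z_{\gamma,1}(x)}$;
\item[c)] $\displaystyle\limsup_{T\to\infty}\sup_{|x|\geq\eta}Z^T_1(x)<\infty$ for every $\eta>0$.
\end{enumerate}
\end{proposition}

\section{Proofs}

For $t>0$ and $l\geq0$, let
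\[
h_t(l)=\frac{l\,e^{-l^2/2t}}{\sqrt{2\pi t^3}},\qquad
\Phi_t(l)=\sqrt{\frac2{\pi t}}\int_l^\infty e^{-s^2/2t}ds.
\]
For $l>0$, the function $t\mapsto h_t(l)$ is the density of the time
at which a one-dimensional Brownian motion first reaches $l$. Its
Laplace transform is $e^{-\sqrt{2\lambda}\,l}$. We have
\begin{gather}
p_0(t,x,y)=\frac{h_t(|x-y|)}{2\pi|x-y|},\qquad
\int_0^th_s(l)h_{t-s}(l')ds=h_t(l+l')\quad(l,l'>0),\label{conv}\\
\int_{\R^3}\frac{h_t(l+|y|)}{2\pi|y|}dy=2\int_0^\infty s\,h_t(l+s)ds=\Phi_t(l).\label{mass}
\end{gather}
The first identity is immediate, the second follows from the Laplace
transform, and \eqref{mass} is an integration by parts.

On $\Gamma(a)$ we have
${\rm Re}\sqrt{2\lambda}=\sqrt{|\lambda|+a}>|\gamma|$. We may thus
substitute
$(\sqrt{2\lambda}-\gamma)^{-1}=\int_0^\infty e^{(\gamma-\sqrt{2\lambda})u}du$
in \eqref{pbar}, and the resulting double integral converges
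absolutely. Inverting the Laplace transform, and then using
\eqref{mass}, we get
\begin{align}
\overline p_\gamma(t,x,y)&=p_0(t,x,y)+\frac1{|x|}\int_0^\infty
e^{\gamma u}\,\frac{h_t(|x|+u+|y|)}{2\pi|y|}\,du,\label{preal}\\
\overline Z_{\gamma,t}(x)&=1+\frac1{|x|}\int_0^\infty e^{\gamma u}\,\Phi_t(|x|+u)\,du.\label{zreal}
\end{align}

There are similar formulas for $p_\beta$ and $Z_{\beta,t}$. Let
$K={\rm supp}\,v\subset\{|z|\leq R\}$. Since $c$ does not depend on
the normalization of $\psi$, we may assume that
\[
\mu(dz)=\frac{\bc}{2\pi}\,v(z)\psi(z)\,dz
\]
is a probability measure. Then
\begin{equation}\label{psi}
\psi(x)=\int_K\frac{\mu(dz)}{|x-z|},
\end{equation}
because, by \eqref{ground}, the difference of the two sides is
harmonic and vanishes at infinity. Therefore
\[
\Pi(x,dz)=\frac{\mu(dz)}{\psi(x)|x-z|},\qquad x\in\R^3,
\]
is a Markov kernel. Let $\xi_0,\xi_1,\dots$ be the corresponding
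chain, and let $\mathbb E_x$ denote the expectation when $\xi_0=x$.
Note that $\xi_n\in K$ for $n\geq1$. Put
\[
\ell_j=|\xi_{j+1}-\xi_j|,\qquad S_n=\ell_0+\dots+\ell_{n-1}.
\]

\begin{lemma}\label{series}
For $\beta\geq0$ and $t>0$,
\begin{align*}
p_\beta(t,x,y)&=p_0(t,x,y)+\psi(x)\sum_{n\geq1}\Big(\frac\beta\bc\Big)^n\,
\mathbb E_x\frac{h_t(S_n+|y-\xi_n|)}{2\pi|y-\xi_n|\,\psi(\xi_n)},\\
Z_{\beta,t}(x)&=1+\psi(x)\sum_{n\geq1}\Big(\frac\beta\bc\Big)^n\,
\mathbb E_x\frac{\Phi_t(S_n)}{\psi(\xi_n)}.
\end{align*}
\end{lemma}

\begin{proof}
Expand the exponential in the Feynman-Kac formula; all the terms are
nonnegative. With $(s_0,z_0)=(0,x)$ and $(s_{n+1},z_{n+1})=(t,y)$,
the term of order $n\geq1$ in $p_\beta(t,x,y)$ is
\[
\beta^n\int_{K^n}\int_{0<s_1<\dots<s_n<t}\
\prod_{i=0}^np_0(s_{i+1}-s_i,z_i,z_{i+1})\,ds\ \prod_{i=1}^nv(z_i)dz_i.
\]
By \eqref{conv}, this equals
\[
\beta^n\int_{K^n}\frac{h_t\big(\sum_{i=0}^n|z_{i+1}-z_i|\big)}{2\pi|y-z_n|}\
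\prod_{i=1}^n\frac{v(z_i)\,dz_i}{2\pi|z_i-z_{i-1}|}.
\]
The last product, multiplied by $\bc^n\psi(z_n)/\psi(x)$, is
$\prod_{i=1}^n\Pi(z_{i-1},dz_i)$, the law of $(\xi_1,\dots,\xi_n)$.
This proves the first formula. Integrating it in $y$ by means of
\eqref{mass} gives the second.
\end{proof}

The sums in Lemma \ref{series} turn out to be Riemann sums for the
integrals in \eqref{preal} and \eqref{zreal}. Set
\[
\eps=T^{-1/2},\qquad r=\beta(T)/\bc,\qquad m=\Big(\int\psi\,d\mu\Big)^{-1}.
\]
Our normalization reads $\bc\int v\psi=2\pi$, so
$c=\frac1{2\pi}\int v\psi^2=1/(\bc m)$. The assumption of
Theorem~\ref{main} thus becomes
\begin{equation}\label{r}
r=1+m\gamma\eps+o(\eps).
\end{equation}

\begin{lemma}\label{key}
Let $F(s,w)\geq0$ be continuous on $[0,\infty)\times\{|w|\leq\rho\}$
for some $\rho>0$, and let $e^{\theta s}F(s,w)$ be bounded for each
$\theta>0$. Define
\[
I_T(x,F)=\eps\sum_{n\geq1}r^n\,\mathbb E_{x/\eps}\frac{F(\eps S_n,\eps\xi_n)}{\psi(\xi_n)},
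\qquad
I(x,F)=\int_0^\infty e^{\gamma u}F(|x|+u,0)\,du.
\]
Then $I_T(x,F)\to I(x,F)$ as $T\to\infty$ for every $x\in\R^3$.
Moreover, $I_T(x,F)$ is bounded uniformly in $x\in\R^3$ and in all
sufficiently large $T$.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that do not depend on $x$, $T$, or the
number of steps. Write
\[
I_T(x,F)=\int_0^\infty g_T(u)\,du,\qquad
g_T(u)=r^n\,\mathbb E_{x/\eps}\frac{F(\eps S_n,\eps\xi_n)}{\psi(\xi_n)}
\quad{\rm with}~n=\lceil u/\eps\rceil.
\]
We will apply dominated convergence. Let $b=\min_K(1/\psi)>0$. For
$j\geq1$ we have $\ell_j\leq2R$ and, by the definition of $\Pi$,
\begin{equation}\label{step}
\mathbb E(\ell_j\,|\,\xi_0,\dots,\xi_j)=1/\psi(\xi_j)\geq b.
\end{equation}

{\it The pointwise limit.} The probability measure $\nu=m\psi\mu$ is
invariant for the chain, since $\nu(dz)\Pi(z,dz')$ is symmetric in
$z$ and $z'$. Also, $\int\psi^{-1}d\nu=m$. For $z\in K$ we have
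Doeblin's condition $\Pi(z,\cdot)\geq\kappa\mu$ with $\kappa=b/(2R)$.
Hence $\Pi$ contracts the oscillation of a function on $K$ by the
factor $1-\kappa$, while preserving its $\nu$-average. It follows that
\begin{equation}\label{mix}
\sup_K\big|\Pi^k(1/\psi)-m\big|\leq C(1-\kappa)^k,\qquad k\geq0.
\end{equation}
For $1\leq i<j$, conditioning on $\xi_0,\dots,\xi_{i+1}$ and using
\eqref{step} and \eqref{mix} gives
$|\mathbb E_{x/\eps}(\ell_i-m)(\ell_j-m)|\leq C(1-\kappa)^{j-i-1}$.
Summing over $i$ and $j$, we obtain the law of large numbers
\[
\mathbb E_{x/\eps}\big(S_n-\ell_0-(n-1)m\big)^2\leq Cn.
\]

Fix $u>0$ and take $n=\lceil u/\eps\rceil$. Since
$\big|\eps\ell_0-|x|\big|\leq\eps R$ and $|\eps\xi_n|\leq\eps R$, the
pair $(\eps S_n,\eps\xi_n)$ tends to the constant $(|x|+mu,0)$ in
probability. Furthermore, $\mathbb E_{x/\eps}(1/\psi(\xi_n))\to m$ by
\eqref{mix}, and $r^n\to e^{\gamma mu}$ by \eqref{r}. As $F$ is
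bounded and continuous and $1/\psi$ is bounded on $K$,
\[
g_T(u)\to m\,e^{\gamma mu}F(|x|+mu,0).
\]
The integral of this limit over $u>0$ is $I(x,F)$.

{\it The majorant.} Put $\alpha=m|\gamma|+1$ and
$\theta=2(\alpha+1)/b$. For large $T$ we have $r\leq e^{\alpha\eps}$
and $2R\theta\eps\leq1$. Since $e^{-s}\leq1-s/2$ on $[0,1]$,
\eqref{step} shows that for $j\geq1$,
\[
\mathbb E(e^{-\theta\eps\ell_j}\,|\,\xi_0,\dots,\xi_j)\leq1-\theta\eps b/2\leq e^{-(\alpha+1)\eps}.
\]
Consequently, for all $x$ and $u$,
\[
g_T(u)\leq Ce^{\alpha\eps n}\,\mathbb E_{x/\eps}e^{-\theta\eps S_n}
\leq Ce^{\alpha\eps n-(\alpha+1)\eps(n-1)}\leq Ce^{-u}.
\]
Both claims of the lemma follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The functions
\[
F_1(s,w)=\frac{h_t(s+|y-w|)}{2\pi|y-w|},\qquad F_2(s,w)=\Phi_1(s)
\]
satisfy the assumptions of Lemma \ref{key} with $\rho=|y|/2$. Put
$\psi_T(x)=\eps^{-1}\psi(x/\eps)$. Since
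$h_{Tt}(l)=\eps^2h_t(\eps l)$ and $\Phi_T(l)=\Phi_1(\eps l)$, Lemma
\ref{series} and formulas \eqref{preal}, \eqref{zreal} read
\begin{align*}
p^T(t,x,y)&=p_0(t,x,y)+\psi_T(x)I_T(x,F_1),&
Z^T_1(x)&=1+\psi_T(x)I_T(x,F_2),\\
\overline p_\gamma(t,x,y)&=p_0(t,x,y)+|x|^{-1}I(x,F_1),&
\overline Z_{\gamma,1}(x)&=1+|x|^{-1}I(x,F_2).
\end{align*}
By \eqref{psi}, $\psi_T(x)=\int|x-\eps z|^{-1}\mu(dz)$ tends to
$|x|^{-1}$ uniformly on $\{|x|\geq\eta\}$. Lemma \ref{key} now gives
a) and c). Finally, $\psi_T(0)=\psi(0)/\eps\to\infty$, the functions
$I(\cdot,F_i)$ are continuous, and $I(0,F_2)>0$. Thus both sides of
b) are equal to $I(0,F_1)/I(0,F_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widehat{\mathrm{P}}_T=f_{T^{-1}}\mathrm{P}_{\beta(T),T}$. For
$0<t_1<\dots<t_k=1$, its finite-dimensional densities are given by
\eqref{fdd} with $p^T$ and $Z_1^T(0)$ in place of $p_\beta$ and
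$Z_{\beta,T}(0)$. By parts a) and b) of Proposition \ref{prop}, they
converge almost everywhere to the probability densities
\eqref{fddQ}. By Scheff\'e's lemma, the finite-dimensional
distributions converge to those of $\mathrm{Q}_\gamma$, even in total
variation. According to the standard criterion (\cite{B},
Theorem~7.5), weak convergence follows once we show that for each
$\eta>0$,
\begin{equation}\label{tight}
\lim_{N\to\infty}\limsup_{T\to\infty}\widehat{\mathrm{P}}_T
\Big(\sup_{|t-s|\leq1/N}|\omega(t)-\omega(s)|>12\eta\Big)=0.
\end{equation}

For integers $0\leq j<N$, define the stopping times
\[
\tau_j=\inf\{t\geq j/N:|\omega(t)|\geq2\eta\},\qquad
\sigma_j=\inf\{t\geq\tau_j:|\omega(t)-\omega(\tau_j)|\geq\eta\},
\]
and let $D_j=\{\sigma_j\leq(j+1)/N\}$. Outside $D_j$, the path on
$[j/N,(j+1)/N]$ stays within $\eta$ of $\omega(j/N)$ if
$\tau_j=j/N$, and within $3\eta$ of the origin otherwise. In both
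cases its oscillation on this interval is at most $6\eta$. Hence the
event in \eqref{tight} is contained in $\bigcup_jD_j$.

By Brownian scaling,
\[
d\widehat{\mathrm{P}}_T=\frac{e^{A(1)}}{Z_1^T(0)}\,d\mathrm{P}^0,\qquad
Z^T_t(x)=\mathrm{E}^xe^{A(t)},\qquad
A(t)=T\beta(T)\int_0^tv(\sqrt T\omega(s))\,ds.
\]
Both $A(t)$ and $Z_t^T(x)$ are nondecreasing in $t$. By part c) of
Proposition~\ref{prop}, there is $M=M(\eta)$ such that
$Z^T_t(x)\leq M$ for $t\leq1$, $|x|\geq\eta$ and all large $T$. On
$[\tau_j,\sigma_j]$ we have $|\omega|\geq\eta$, so
$A(\sigma_j)=A(\tau_j)$ as soon as $\eps R<\eta$. The strong Markov
property, applied first at $\sigma_j$ and then at $\tau_j$, yields
\begin{align*}
\mathrm{E}^0\big[e^{A(1)};D_j\big]
&=\mathrm{E}^0\big[e^{A(\tau_j)}Z^T_{1-\sigma_j}(\omega(\sigma_j));D_j\big]\\
&\leq M\,\mathrm{E}^0\big[e^{A(\tau_j)};\tau_j\leq1\big]\,
\mathrm{P}^0\Big(\max_{t\leq1/N}|\omega(t)|\geq\eta\Big)\\
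&\leq M\,Z_1^T(0)\cdot6e^{-N\eta^2/6}.
\end{align*}
Thus
$\widehat{\mathrm{P}}_T(\bigcup_jD_j)\leq6MNe^{-N\eta^2/6}$ for all
large $T$, which proves \eqref{tight}.
\end{proof}

\begin{remark}
The smoothness of $v$ was not used. The proof applies to any bounded,
compactly supported $v\geq0$ for which \eqref{psi} has a positive
continuous solution. For the indicator function of the unit ball,
$\bc=\pi^2/8$ and $\psi(x)=\sin(\pi|x|/2)/|x|$ in the ball, so $c=1$.
This recovers the description of $\mathrm{Q}_\gamma$ as the limit of
the polymer measures with potentials
$(\frac{\pi^2}{8\eps^2}+\frac\gamma\eps)\mathbf 1_{\{|x|\leq\eps\}}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD} S. Albeverio, Z. Brze\'zniak, L. Dabrowski,
{\it Fundamental solution of the heat and Schr\"odinger equations with
point interaction}, J. Funct. Anal. 130 (1995), 220--254.

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden,
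{\it Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{B} P. Billingsley, {\it Convergence of Probability Measures},
2nd ed., Wiley, 1999.

\bibitem{CD} F. Caravenna, J.-D. Deuschel, {\it Pinning and wetting
transition for (1+1)-dimensional fields with Laplacian interaction},
arXiv:math/0703434.

\bibitem{CKMV09} M. Cranston, L. Koralov, S. Molchanov, B. Vainberg,
{\it Continuous model for homopolymers}, J. Funct. Anal. 256 (2009),
2656--2696.

\bibitem{CKMV10} M. Cranston, L. Koralov, S. Molchanov, B. Vainberg,
{\it A solvable model for homopolymers and self-similarity near the
critical point}, Random Oper. Stoch. Equ. 18 (2010), 73--95.

\bibitem{KMV} L. Koralov, S. Molchanov, B. Vainberg, {\it On the
near-critical behavior of continuous polymers}, arXiv:2012.01607.

\bibitem{KP} L. Koralov, Z. Pajor-Gyulai, {\it On the critical behavior
of continuous homopolymers}, Stoch. Dyn.,
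doi:10.1142/S0219493713500147; arXiv:1301.5287.

\bibitem{N} M. Nakashima, {\it Feynman--Kac formula for the heat
equation with a one-center point interaction in $d=3$},
arXiv:2606.11677.

\bibitem{RS} I. Rodnianski, W. Schlag, {\it Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials},
Invent. Math. 155 (2004), 451--513.

\bibitem{S} J. Sohier, {\it Finite size scaling for homogeneous pinning
models}, arXiv:0802.1040.

\end{thebibliography}

\end{document}
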